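\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\pH}{{}^{\mathrm p}\mathcal H^0}
\newcommand{\inv}{\chi^{\mathrm{inv}}}
\newcommand{\orb}{\chi^{\mathrm{orb}}}
\DeclareMathOperator{\Conf}{Conf}
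\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}

\title{Concentration of weights in the cohomology of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the weight of almost every cohomology class of a Hurwitz space, for any finite group $G$ and any union of conjugacy classes $c$ with $|c|\ge2$. With $n$ branch points, almost all classes have weight $\kappa n+O(\sqrt n\log^3n)$ below Deligne's bound, where $\kappa>0$ is an explicit series counting braid orbits. This answers two questions of Ma for all Hurwitz spaces. Ma proved a linear drop in weight under two finiteness hypotheses, and proved concentration for the quantum shuffle algebra but not for its cohomology. For transpositions in $S_3$ we find $\kappa=0.66\ldots$. For the algebra itself, we prove an exact formula for the mean weight, a Gaussian tail bound and a central limit theorem.
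\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and background}
Let $G$ be a finite group and $c\subseteq G$ a union of conjugacy classes. The Hurwitz space $X_n=\Hur_n^{G,c}$ is the cover of the configuration space $\Conf_n(\C)$ defined by the braid action on $c^n$. We put $d=|c|$ and assume $d\ge2$, since $X_n=\Conf_n(\C)$ when $d=1$. Following \cite{EVW16,ETW17}, the cohomology of $X_n$ is used to count extensions of $\mathbb F_q(t)$. Much is now known about its stable part \cite{LL25}, and far less about the rest.

Write
\[
h_n(i,w)=\dim\Gr^W_{2n-i-w}H_c^{2n-i}(X_n,\C),\qquad h_n=\sum_{i,w}h_n(i,w).
\]
We call $w\ge0$ the \emph{defect}. By \cite[Theorem 1.7]{Ma26a}, in characteristic larger than $|G|$ and for $\ell>n$, the number $h_n(i,w)$ also counts the Frobenius eigenvalues of absolute value $q^{(2n-i-w)/2}$ on the $\ell$-adic $H_c^{2n-i}$. So the defect measures the saving over Deligne's bound.

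Ma \cite[Question 1.1]{Ma26a} asked whether most classes have positive defect, and gave two pieces of evidence. Let $\fA$ be the quantum shuffle algebra of $(G,c)$ and $\fB$ its Nichols subalgebra.
\begin{itemize}
\item If $\fB$ is finite-dimensional and has finitely generated cohomology, then $w\ge\epsilon(i-\gamma n)$ for some $\epsilon>0$ and $\gamma<1$ \cite[Theorem 1.2]{Ma26a}.
\item The algebra $\fA$ has a weight filtration, and almost all of $\fA_n$ has weight $(\kappa+o(1))n$ for some constant $\kappa$, defined as a limit \cite[Theorem 1.8]{Ma26a}.
\end{itemize}
The second result does not pass directly to cohomology, because almost all of the bar-complex cancels. Whether the cohomological weights concentrate, possibly around a different constant, is \cite[Question 1.9]{Ma26a}. The later paper \cite{Ma26b} treats weights at the edge of the stable range, but we know of no further work on these two questions.

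We answer both for all Hurwitz spaces and compute the constant. For $k\ge2$ consider the braids
\[
\alpha_k=\sigma_1^2\sigma_2\cdots\sigma_{k-1},\qquad \beta_k=\sigma_1\sigma_2\cdots\sigma_{k-1}.
\]
Let $a_k$ and $b_k$ be the dimensions of their fixed spaces in $\C[c^k]\otimes\mathrm{sgn}$. In other words, we count their orbits on $c^k$, keeping only orbits of even size when the braid has odd length. Set
\begin{equation}\label{eq:kappa}
\chi_k=a_k-b_k,\qquad \kappa=\sum_{k\ge2}\frac{\chi_k}{d^k}.
\end{equation}
Throughout, $C$ denotes a sufficiently large constant depending only on $(G,c)$, which may change from line to line.

\begin{theorem}\label{thm:main}
The series \eqref{eq:kappa} converges and $0<\kappa\le1$. For all $n\ge2$ and $\lambda\ge0$,
\begin{align}
\frac1{h_n}\sum_{i}\ \sum_{|w-\kappa n|>\lambda}h_n(i,w)&\le n^C\exp\Big(-\frac{\lambda^2}{Cn\log^5n}\Big),\label{eq:main1}\\
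\frac1{h_n}\sum_{i<n-\lambda}\ \sum_w h_n(i,w)&\le n^C\exp(-\lambda/C).\label{eq:main2}
\end{align}
In particular, for every $A>0$, all but a proportion $n^{-A}$ of the weights of $H_c^*(X_n)$ equal $(1-\kappa)n+O_A(\sqrt n\log^3n)$.
\end{theorem}

There is no hypothesis on $\fB$. A typical Frobenius eigenvalue has size $q^{(1-\kappa+o(1))n/2}$, which is exponentially smaller than $q^{n/2}$.

\subsection{Cubic covers and finite Nichols algebras}
For transpositions in $S_3$ we will see that $\kappa=0.66\ldots$, so a typical eigenvalue has size about $q^{0.17n}$. For comparison, \cite[Theorem 1.3]{Ma26a} gives $w\ge\frac3{10}(i-n/3)$, which guarantees a defect of at most $0.2n$. That bound holds for every class, and we also improve the bounds of this kind, by much simpler arguments.

\begin{theorem}\label{thm:all}
Suppose that $h_n(i,w)\ne0$.
\begin{enumerate}
\item[(a)] If $\fB$ is finite-dimensional with top degree $m$, then $w\ge\frac m{m+1}\big(i-\frac{m-1}mn\big)$. Finite generation of cohomology is not required.
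\item[(b)] For transpositions in $S_3$, we have $w\ge\frac38(i-n/3)$.
\end{enumerate}
\end{theorem}

\subsection{Weights in the shuffle algebra}
Let $\xi_n$ be a random variable with $\PP(\xi_n=w)=d^{-n}\dim\Gr^W_w\fA_n$. The main input for Theorem \ref{thm:main} is the following refinement of \cite[Theorem 1.8]{Ma26a} for the algebras attached to Hurwitz spaces.

\begin{theorem}\label{thm:alg}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] $\E\xi_n=\sum_{k=2}^n(n-k+1)\chi_kd^{-k}=\kappa n+O(\log n)$.
\item[(b)] $\E\exp(u(\xi_n-\E\xi_n))\le\exp(Cu^2n\log^4n)$ for all $u\in\R$.
\item[(c)] $(\xi_n-\kappa n)/\sqrt n$ converges in law to a centered Gaussian, possibly of variance zero.
\end{enumerate}
\end{theorem}

The hard part is the upper tail in (b). Concatenating words, as in \cite{Ma26a}, bounds weights from below, so we must show that concatenation rarely adds much weight. We filter by the amount of weight added. Purity shows that each step of this filtration is generated by its top layer, and a Jantzen-type sum formula then bounds all deeper layers in terms of that one. This gives a second-order difference inequality, which forces the added weight to decay on the scale $\sqrt n$, up to logarithms.

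To pass to cohomology, we show that $h_n\ge d^n/(Cn^2)$ and that almost all classes come from terms of the bar-complex with $O(\log n)$ factors. There are few such terms, so the tail bound survives the cancellation.

We do not prove a central limit theorem in cohomology, and we do not claim that the powers of $\log n$ or the slope $3/8$ are optimal.

Several tools come from earlier work. Besides \cite{KS20,Ma26a}, we use the link between weights and Jantzen filtrations \cite{BB93}. First moments of weights are also compared with a Jantzen sum formula in \cite{BF26}, for KZ motives. The braids $\alpha_k,\beta_k$ are familiar from factorizations of the quantum symmetrizer \cite{Zag92,DKKT97}. Section \ref{sec:betti} gives a homological version of the factorization of Gra\~na and Heckenberger \cite{GH07}, with slope subalgebras in the style of \cite{Neg22} in place of Lyndon words.

\section{Preliminaries}
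\subsection{Shuffle algebras and perverse sheaves}
Let $\cV$ be the category of finite-dimensional complex Yetter--Drinfeld modules over $\Gamma=G\times\{\pm1\}$. Its simple objects have dimension at most $|\Gamma|$. Let $V\in\cV$ have basis $x_g$ for $g\in c$, where $x_g$ has degree $(g,-1)$, $G$ acts by conjugation and $-1$ acts as a scalar. The braiding is $x_g\otimes x_h\mapsto-x_h\otimes x_{h^{-1}gh}$. Then $\fA=\fA(V)$, and its dual is the tensor algebra $T=T(V^*)$. In $\fB$ we have $x_g^2=0$ for every $g$. All Hopf algebras below are connected graded Hopf algebras in $\cV$.

Stratify $\Sym^n(\C)$ by multiplicities. Let $j\colon\Conf_n(\C)\hookrightarrow\Sym^n(\C)$, and let $i_0$ be the inclusion of the origin. Let $\cL_n$ be the self-dual local system $\C[c^n]$, with weights normalized so that $\cL_n[n]$ has weight $0$.

A \emph{factorizable perverse sheaf} is a family $(\cF_n)$ of $\cV$-valued perverse sheaves, constructible for these stratifications, with isomorphisms $\cF_n\cong\boxtimes_i\cF_{n_i}$ over $\prod\Sym^{n_i}(U_i)$ for disjoint disks $U_i$. The isomorphisms are compatible with moving and nesting the disks. A filtration is \emph{factorizable} if they carry it to the product filtration. We use the following results.

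\begin{enumerate}
\item[(P1)] \cite[Theorems 3.3.1, 3.3.3]{KS20}. The total vanishing cycle functor $\Phi$ is exact, and $(\cF_n)\mapsto A=\bigoplus\Phi(\cF_n)$ is an equivalence between factorizable perverse sheaves and Hopf algebras. The stalk $i_0^*\cF_n$ is the $n$-th bar-complex of $A$, with $A_n$ in degree $-1$. The algebra $\fA$ corresponds to $j_*\cL_n[n]$, and $T$ corresponds to $\cT_n=j_!\cL_n^\vee[n]$.
\item[(P2)] \cite[Theorem 1.5, Section 3.5]{Ma26a}. Under $\Phi$, factorizable filtrations correspond to Hopf algebra filtrations, compatibly with associated gradeds and with the filtrations on stalks and bar-complexes.
\item[(P3)] \cite[Theorem 1.7, Section 5]{Ma26a}. The weight filtrations of these two sheaves are factorizable and dual to each other. The weights of $\fA_n$ lie in $[0,n]$, we have $W_0\fA=\fB$, and
\[
h_n(i,w)=\dim\Gr^W_w\Tor^\fA_{n-i,n}(\C,\C).
\]
\end{enumerate}
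On $\cT$ and $T$ we write $I^w=W_{-w}$. Thus $I^aI^b\subseteq I^{a+b}$ and $\PP(\xi_n=w)=d^{-n}\dim\Gr_I^wT_n$.

For any perverse sheaf $\cK$ constructible for the stratification of $\Sym^n(\C)$, we have
\begin{equation}\label{eq:phi}
\dim\Phi(\cK)=\sum_{r\ge1}(-1)^r\sum_{\substack{n_1+\dots+n_r=n\\ n_i\ge1}}\chi(\cK_{(n_1,\dots,n_r)}),
\end{equation}
where the subscript denotes the stalk at a divisor with these multiplicities. Indeed, both sides are linear in the stalk Euler characteristics, the left side because $\Phi$ is a vanishing cycle functor. For the sheaf of a tensor algebra with $y_k$ primitive generators in degree $k$, these Euler characteristics are $\prod(-y_{n_i})$ by (P1), and \eqref{eq:phi} holds. As the $y_k$ vary, such functions span all functions on the set of strata.

\subsection{Weights}
We need two consequences of the theory of mixed Hodge modules \cite{Sai90}.

First, let $\cK$ be a mixed Hodge module constructible for the stratification of $\Sym^n(\C)$, with $n\ge1$. Then $H^i(i_0^*\cK)=0$ for $i\ge0$, and the largest quotient of $\cK$ supported on the small diagonal is constant with fiber $H^{-1}(i_0^*\cK)$. The contracting $\C^*$-action gives $i_0^*\cK\cong R\Gamma\cK$. Since $i_0^*$ preserves upper bounds on weights and $R\Gamma$ preserves lower bounds,
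\begin{equation}\label{eq:purity}
\cK\text{ has weights in }[a,b]\ \Longrightarrow\ H^i(i_0^*\cK)\text{ has weights in }[a+i,b+i].
\end{equation}

Second, let $f$ be a regular function on a variety, $u$ the inclusion of $\{f\ne0\}$, and $\cG$ a pure module of weight $a$ on $\{f\ne0\}$. Let $\psi_f$ be the unipotent nearby cycle functor, shifted to be exact on perverse sheaves. The kernel of $u_!\cG\to u_{!*}\cG$ is the kernel of the logarithm of monodromy on $\psi_f\cG$, and the weight filtration of $\psi_f\cG$ is the monodromy filtration centered at $a-1$. See \cite[Section 2]{Sai90} and \cite{BB93}. A Jordan block of size $k$ therefore contributes to $u_!\cG$ in weight $a-k$. So in the Grothendieck group of perverse sheaves,
\begin{equation}\label{eq:jantzen}
\sum_{k\ge1}k\,[\Gr^W_{a-k}u_!\cG]=[\psi_f\cG].
\end{equation}

\subsection{Filtrations and random variables}
Two finite filtrations $F^\bullet\subseteq I^\bullet$ of a vector space have a common adapted basis. The \emph{excess} of a basis vector is its $I$-degree minus its $F$-degree. Choosing a basis vector uniformly at random couples the two degrees. Real filtration indices are rounded up.

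For a bounded random variable $\xi$, let $\|\xi\|$ be the least $\sigma\ge0$ such that $\E\exp(u(\xi-\E\xi))\le\exp(\sigma^2u^2/2)$ for all $u\in\R$. The following facts are standard \cite[Chapter 2]{Ver18}.
\begin{itemize}
\item $\|\cdot\|$ is a seminorm, and $\|\xi+\xi'\|^2\le\|\xi\|^2+\|\xi'\|^2$ when $\xi,\xi'$ are independent.
\item $\PP(|\xi-\E\xi|>\lambda)\le2\exp(-\lambda^2/2\|\xi\|^2)$.
\item If $\PP(|\xi|>\lambda)\le2\exp(-\lambda^2/\sigma^2)$ for all $\lambda\ge0$, then $\|\xi\|=O(\sigma)$.
\end{itemize}

\section{Sum formulas for weights}
\subsection{Euler characteristics}
Let $X$ be a smooth variety with a $\C^*$-action, let $f\colon X\to\C^*$ be homogeneous of degree $\delta>0$, and let $\cM$ be a local system with finite monodromy. Rotation through the angle $2\pi\tau$ lifts to $\cM$ by parallel transport. This defines an action of $\R/N\Z$ for some integer $N$, and $\tau=1/\delta$ induces the monodromy on $H^*(f^{-1}(1),\cM)$. Let $\inv(X,\cM)$ be the Euler characteristic of the monodromy invariants. Averaging the Lefschetz formula for automorphisms of finite order gives
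\begin{equation}\label{eq:lef}
\inv(X,\cM)=\frac1N\sum_{\tau\in\delta^{-1}\Z/N\Z}\ \sum_{S}\orb(S/\C^*)\,\tr(\tau\mid\cM_S).
\end{equation}
Here $S$ runs over the components of the fixed locus of $\tau$, $\cM_S$ is a stalk on $S$, and $\orb(S/\C^*)=\chi(S\cap f^{-1}(1))/\delta$ is the orbifold Euler characteristic.

The locus in $\Conf_k(\C^*)$ fixed by $\tau=i/k$ is identified with $\Conf_g(\C^*)$ by $z\mapsto z^{k/g}$, where $g=\gcd(i,k)$. It is connected and contains the regular $k$-gon. Since $\chi(M_{0,g+2})=(-1)^{g-1}(g-1)!$, it has
\begin{equation}\label{eq:orb}
\orb=\frac{(-1)^{g-1}(g-1)!}{g!\,(k/g)}=\frac{(-1)^{g-1}}k.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $Y\in\cV$ and $k\ge1$. Let $\cM_k^Y$ be the local system $Y\otimes(V^*)^{\otimes k}\otimes\mathrm{sgn}$ on $\Conf_k(\C^*)$, with $Y$ placed at the origin, and let $f$ be the product of the $k$ points. If $\rho$ is the braid rotating the regular $k$-gon through $2\pi/k$, then
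\[
|\tr\rho^i|\le|\Gamma|\,d^{\gcd(i,k)}\dim Y,\qquad|\inv(\Conf_k(\C^*),\cM^Y_k)|\le C\,\frac{d^k}k\dim Y.
\]
\end{lemma}
\begin{proof}
The fiber is a sum of $\Gamma^{k+1}$-homogeneous pieces of dimension at most $\dim Y$. They are indexed by homomorphisms to $\Gamma$ from the fundamental group of the plane punctured at the origin and the vertices. The operator $\rho$ has finite order and permutes the pieces, so it suffices to count the pieces fixed by $\rho^i$.

For $a\in\Z$, let $g_a$ be the monodromy of the loop that follows a large circle through the angle $2\pi a/k$, encircles the nearest vertex, and returns the same way. Let $g_\infty$ be the monodromy of the large circle. These data determine the homomorphism. Each $g_a$ has $d$ possible values, and $g_{a+k}$ is the conjugate of $g_a$ by $g_\infty$. The braid $\rho$ shifts the index by one, so a fixed piece has $g_{a+i}=g_a$. It is then determined by $g_\infty$ and $\gcd(i,k)$ consecutive terms. This proves the first bound.

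By \eqref{eq:lef} and \eqref{eq:orb}, $|\inv|$ is at most the average of $|\tr\rho^i|$. This is at most $|\Gamma|(d^k/k+d^{k/2})\dim Y$, and $d\ge2$.
\end{proof}

Let $\Conf^0_k$ be the space of configurations of $k\ge2$ points with sum zero, with $f$ the discriminant. Let $o_k$ be the number of orbits of the full twist on $c^k$.

\begin{lemma}\label{lem:euler}
We have $\inv(\Conf_k^0,\cL_k)=(-1)^k\chi_k$ and $\chi_k=\frac{o_k}{k(k-1)}+O(d^{k/2})$. Consequently $\chi_k=O(d^k/k^2)$ and $h_n\ge d^n/(Cn^2)$.
\end{lemma}
\begin{proof}
A configuration fixed by a nontrivial rotation either avoids the origin, with $\tau=i/k$, or contains it, with $\tau=i/(k-1)$. The corresponding braids are conjugate to $\beta_k^i$ and $\alpha_k^i$. By \eqref{eq:orb}, their coefficients in \eqref{eq:lef} are
\[
\frac{(-1)^{k-1}\,\mathrm{sgn}(\beta_k^i)}k\qquad\text{and}\qquad\frac{(-1)^k\,\mathrm{sgn}(\alpha_k^i)}{k-1}.
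\]
For $\tau\in\Z$ the coefficient is $\chi(M_{0,k+1})/k!=(-1)^k/(k(k-1))$, which is the sum of these two expressions. So \eqref{eq:lef} equals $(-1)^k(a_k-b_k)$.

Now compute $a_k$ and $b_k$ as averages of traces. Since $\alpha_k^{k-1}=\beta_k^k$ is the full twist, its powers contribute $o_k/(k-1)$ and $o_k/k$ respectively. The other traces are $O(d^{k/2})$, by Lemma \ref{lem:trace} with $Y=V^*$ and $Y=\C$.

The full twist conjugates a tuple by its product, so $d^k/|G|\le o_k\le d^k$. Finally, $H^*(X_n)=H^*(\Conf_n^0,\cL_n)$ surjects onto the monodromy invariants by the Wang sequence. Hence $h_n\ge\max(1,|\chi_n|)$.
\end{proof}

\subsection{The mean weight}
\begin{proof}[Proof of Theorem \ref{thm:alg}(a)]
By \eqref{eq:jantzen}, we have $d^n\E\xi_n=\dim\Phi(\psi_f\cL_n[n])$, where $f$ is the discriminant. We evaluate this with \eqref{eq:phi}. Near a divisor of type $(n_1,\dots,n_r)$, the function $f$ is a unit times the product of the discriminants of the clusters. By homogeneity, the stalk of $\psi_f$ is the invariant cohomology of the Milnor fiber in $\prod_{n_i\ge2}\Conf^0_{n_i}$, up to shift. It vanishes if all $n_i=1$.

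If two of the $n_i$ exceed $1$, a one-dimensional torus rescales those two clusters while preserving $f$. It acts without fixed points on each $S\cap f^{-1}(1)$ in \eqref{eq:lef}, so the stalk has Euler characteristic zero.

There remain the $n-k+1$ rearrangements of $(k,1,\dots,1)$, for $2\le k\le n$. By Lemma \ref{lem:euler}, each has stalk Euler characteristic $(-1)^{n-1}d^{n-k}(-1)^k\chi_k$, and each carries the sign $(-1)^{n-k+1}$ in \eqref{eq:phi}. This proves the formula. The estimate follows from $\chi_kd^{-k}=O(k^{-2})$.
\end{proof}

\subsection{One large cluster}\label{sec:cluster}
Let $n=p+l$ with $p>l\ge0$. The map $\nu\colon\C\times\Sym^l(\C)\to\Sym^n(\C)$, $(x,D)\mapsto px+D$, is finite and injective. Put $f(x,D)=\prod_{z\in D}(z-x)$ and $Z_p=\{f\ne0\}$. Then $\iota_p=\nu|_{Z_p}$ is the inclusion of the divisors having a point of multiplicity exactly $p$. It is affine, so $\iota_{p!}$ is exact on perverse sheaves.

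Let $\cF$ be factorizable and $Y\in\cV$. The space $Z_p$ is covered by charts $U_0\times\prod_{i\ge1}\Sym^{l_i}(U_i)$ with disjoint disks $U_i$. The factorization isomorphisms glue the sheaves $\underline Y[1]\boxtimes\cF_{l_1}\boxtimes\cF_{l_2}\boxtimes\cdots$ on these charts into a perverse sheaf $Y\star\cF_l$ on $Z_p$. A factorizable filtration of $\cF$ induces a filtration of $Y\star\cF_l$ with associated graded $Y\star(\Gr\cF)_l$.

\begin{lemma}\label{lem:cluster}
If $\cD$ is the associated graded of a factorizable filtration of $\cT$, then
\[
\dim\Phi\big(\nu_*\psi_f(Y\star\cD_l)\big)\le C(l+1)\log(l+2)\,d^l\dim Y.
\]
\end{lemma}
\begin{proof}
By exactness we may replace $\cD$ by $\cT$. Consider the stalk of $\psi_f(Y\star\cT_l)$ at $(x,kx+D')$, where $x\notin D'$. It vanishes if $k=0$. It also vanishes if $D'$ is not reduced, since the corresponding factor of $\cT$ has zero stalk. Otherwise its Euler characteristic is $\pm d^{l-k}\inv(\Conf_k(\C^*),\cM_k^Y)$. By \eqref{eq:phi} and Lemma \ref{lem:trace}, the dimension is at most $C\sum_{k=1}^l(l-k+1)k^{-1}d^l\dim Y$.
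\end{proof}

\section{Concentration of weight in the algebra}
\subsection{Truncating the weight filtration}
Fix $m\ge1$; the constants below do not depend on $m$. Let $v\colon O_n\hookrightarrow\Sym^n(\C)$ be the open set where all multiplicities are at most $m$. Define mixed Hodge submodules
\[
F^w\cT_n=\operatorname{Im}\big(\pH v_!v^*I^w\cT_n\to I^w\cT_n\big).
\]
Thus $F^w\cT_n$ is the unique subobject of $\cT_n$ that agrees with $I^w\cT_n$ on $O_n$ and has no nonzero quotient supported outside $O_n$. In particular $F^0\cT_n=\cT_n$, and $F=I$ in degrees $n\le m$.

\begin{lemma}\label{lem:F}
The filtration $F$ is factorizable. The space $F^wT_n$ is spanned by the products $u_1\cdots u_r$ with $u_i\in I^{w_i}T_{n_i}$, $n_i\le m$ and $\sum w_i\ge w$.
\end{lemma}
\begin{proof}
Having no quotient supported on a closed set means that $\pH$ of the restriction to that set vanishes. This condition is local, and it is preserved by sums and exterior products. So on a factorization chart, $F^w\cT_{p+q}$ and $\sum_{a+b=w}F^a\cT_p\boxtimes F^b\cT_q$ both satisfy the characterization above, and they coincide.

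For $n>m$ the small diagonal lies outside $O_n$, so $H^{-1}(i_0^*F^w\cT_n)=0$. By (P2), $F^wT_n$ is then spanned by the products $F^aT_p\cdot F^{w-a}T_{n-p}$ with $0<p<n$. The second claim follows by induction.
\end{proof}

Let $\cD=\bigoplus_w\Gr_F^w\cT$, with Hopf algebra $\fD=\Gr_FT$. Define the \emph{excess filtration} by
\[
E^e\cD=\bigoplus_wW_{-w-e}\Gr_F^w\cT.
\]
It is factorizable, because $F$ and $I$ are and weights add under exterior products. We have $E^0\cD=\cD$, and $E^1\cD_n$ vanishes on $O_n$. In particular $E^1\cD_n=0$ for $n\le m$. Since $\Phi$ is exact, $\dim\Gr_E^e\fD_n$ is the number of basis vectors of excess $e$ for the pair $F\subseteq I$ on $T_n$.

For $e\ge1$ and $p>m$, put $Y_p^e=H^{-1}(i_0^*E^e\cD_p)\in\cV$. This is the space of degree $p$ generators of the ideal $E^e\fD$.

\begin{lemma}\label{lem:top}
The map $Y_p^{e+1}\to Y_p^e$ is zero. Hence $Y_p^e\cong H^{-1}(i_0^*\Gr_E^e\cD_p)$.
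\end{lemma}
\begin{proof}
We work in the summand $\cK=\Gr_F^w\cT_p$. It has no quotient supported on the small diagonal, so $H^{-1}(i_0^*\cK)=0$. Therefore $H^{-2}(i_0^*(\cK/E^e\cK))$ surjects onto $H^{-1}(i_0^*E^e\cK)$.

The module $\cK/E^e\cK$ has weights at least $-w-e+1$. By \eqref{eq:purity}, $H^{-1}(i_0^*E^e\cK)$ thus has weights at least $-w-e-1$. But $H^{-1}(i_0^*E^{e+1}\cK)$ has weights at most $-w-e-2$, so the map vanishes. The last claim follows from the right exactness of $H^{-1}i_0^*$.
\end{proof}

\subsection{A difference inequality}
\begin{lemma}\label{lem:two}
For $n\le2m+1$ and $e\ge1$,
\begin{align}
\dim\Gr_E^e\fD_n&\ge\sum_{m<p\le n}d^{n-p}\dim Y_p^e,\label{eq:lower}\\
\sum_{k\ge1}k\dim\Gr_E^{e+k}\fD_n&\le C\log(n+2)\sum_{m<p\le n}(n-p+1)\,d^{n-p}\dim Y_p^e.\label{eq:upper}
\end{align}
\end{lemma}
\begin{proof}
The space $M=\Gr_E^e\fD$ is a right Hopf module over $B=\Gr_E^0\fD$. By the fundamental theorem of Hopf modules \cite[Chapter 3]{HS20}, it is a free $B$-module. By Lemma \ref{lem:top} and (P2), $Y^e_p$ is the space of indecomposables of $\Gr_E\fD$ in degree $p$ and excess $e$, so it is a quotient of $(M/MB_{>0})_p$. For $p>m$ we have $n-p\le m$, so $\dim B_{n-p}=d^{n-p}$. This proves \eqref{eq:lower}.

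For \eqref{eq:upper}, note that a divisor of degree $n\le2m+1$ has at most one point of multiplicity larger than $m$. So $E^e\cD_n$ is supported on the disjoint union of the sets $Z_p$ of Section \ref{sec:cluster}, for $m<p\le n$. Put $\cG_p=\pH\iota_p^*E^e\cD_n$.

We first identify $\cG_p$. Since $E^1\cD$ vanishes in degrees at most $m$, factorization identifies $E^e\cD_n$ near $Z_p$ with $E^e\cD_p\boxtimes\cD_{l_1}\boxtimes\cD_{l_2}\boxtimes\cdots$. In this chart, $Z_p$ is the small diagonal of the first factor times the other factors. The identifications are compatible with changes of chart, so
\[
\cG_p\cong Y_p^e\star\cD_{n-p}.
\]
The same holds for $e+1$. By Lemma \ref{lem:top}, it follows that $\cG_p\cong\pH\iota_p^*\Gr_E^e\cD_n$. On an open set in which $Z_p$ is closed, this is a quotient of $\Gr_E^e\cD_n$. Hence the summand of $\cG_p$ of $F$-degree $w$ is pure of weight $-w-e$.

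Next, $E^e\cD_n$ has a filtration by mixed Hodge submodules, compatible with the $F$-grading, whose graded pieces are quotients of the $\iota_{p!}\cG_p$. To see this, let $\cK_p$ be its largest quotient supported on the closed set $\bigcup_{p'\ge p}Z_{p'}$, in which $Z_p$ is open. Then $\cK_{m+1}=E^e\cD_n$, $\cK_{n+1}=0$ and $\iota_p^*\cK_p=\cG_p$. The localization triangle gives exact sequences
\[
\iota_{p!}\cG_p\to\cK_p\to\cK_{p+1}\to0.
\]

In $F$-degree $w$, apply the additive nonnegative function $\cK\mapsto\sum_{k\ge1}k\dim\Phi(\Gr^W_{-w-e-k}\cK)$, and then sum over $w$. On $E^e\cD_n$ this gives the left side of \eqref{eq:upper}. On $\iota_{p!}\cG_p$ it gives $\dim\Phi(\nu_*\psi_f\cG_p)$, by purity and \eqref{eq:jantzen}. Lemma \ref{lem:cluster} completes the proof.
\end{proof}

\begin{proposition}\label{prop:excess}
Let $n\ge2$, $m=\lfloor n/2\rfloor$ and $\lambda\ge0$. For the pair $F\subseteq I$ on $T_n$, the proportion of basis vectors with excess larger than $\lambda$ is at most $n^2\exp(-\lambda^2/(Cn\log n))$.
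\end{proposition}
\begin{proof}
Let $0<\eta\le1$ and $t=\exp(-\eta)/d$. For integers $e\ge0$ put
\[
S_e=\sum_{a\le n}t^a\sum_{k\ge1}k\dim\Gr_E^{e+k}\fD_a.
\]
Then $S_0\le n^2$, and $S_e=0$ for $e\ge n$. For $e\ge1$,
\[
S_{e-1}-2S_e+S_{e+1}=\sum_{a\le n}t^a\dim\Gr_E^e\fD_a.
\]
For every $L\ge0$ we have
\[
\sum_{l=0}^L(l+1)(dt)^l\le\frac1{1-dt}\sum_{l=0}^L(dt)^l\le\frac2\eta\sum_{l=0}^L(dt)^l.
\]
Apply Lemma \ref{lem:two} in all degrees $a\le n$, and use this inequality with $L=n-p$ to compare the coefficients of $t^p\dim Y_p^e$. We get
\[
S_e\le K(S_{e-1}-2S_e+S_{e+1})\quad(e\ge1),\qquad K=\frac{C_0\log n}\eta,
\]
for a constant $C_0\ge2$ depending only on $(G,c)$.

Let $\theta>0$ solve $2\cosh\theta=2+1/K$, so that $\theta\ge1/(2\sqrt K)$. The sequence $f_e=S_e-S_0\exp(-\theta e)$ satisfies $(2+1/K)f_e\le f_{e-1}+f_{e+1}$, so it has no positive maximum at any $e\ge1$. Since $f_0=0$ and $f_e\to0$, we conclude that $S_e\le n^2\exp(-\theta e)$. Therefore
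\[
\frac{\dim E^{e+1}\fD_n}{d^n}\le\exp(\eta n)S_e\le n^2\exp\Big(\eta n-\frac{e\sqrt\eta}{2\sqrt{C_0\log n}}\Big).
\]
For $1\le e\le n$, take $\sqrt\eta=e/(4n\sqrt{C_0\log n})$. The exponent becomes $-e^2/(16C_0n\log n)$. Taking $e=\lfloor\lambda\rfloor$ proves the claim for $1\le\lambda\le n$, and the other cases are trivial.
\end{proof}

\subsection{Cutting a word}
\begin{proposition}\label{prop:cut}
For $0<p<n$ there is a coupling $\xi_n=\xi_p+\xi'_{n-p}+D$, where $\xi'_{n-p}$ is a copy of $\xi_{n-p}$ independent of $\xi_p$, such that $0\le D\le n$ and
\[
\PP(D>\lambda)\le n^5\exp\big(-\lambda^2/(Cn\log n)\big)\qquad(\lambda\ge0).
\]
\end{proposition}
\begin{proof}
Let $J^\bullet\subseteq I^\bullet$ be the product filtration on $T_n=T_p\otimes T_{n-p}$. We take $D$ to be the excess of a random basis vector for this pair.

Fix $\lambda$ and put $\epsilon=n^2\exp(-\lambda^2/(Cn\log n))$. For $2\le l\le n$, Proposition \ref{prop:excess} gives a subspace $Q_l\subseteq T_l$ of dimension at most $\epsilon d^l$ such that
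\begin{equation}\label{eq:step}
I^wT_l\subseteq F^{w-\lambda\sqrt{l/n}}\,T_l+Q_l\qquad\text{for all }w,
\end{equation}
where $F$ is formed with $m=\lfloor l/2\rfloor$. Let
\[
Q=\sum_{0\le a<p<b\le n}T_a\,Q_{b-a}\,T_{n-b},\qquad\text{so that}\qquad\dim Q\le n^2\epsilon d^n.
\]

By \eqref{eq:step} and Lemma \ref{lem:F}, an element of $I^wT_n$ is, modulo $Q$, a sum of products whose factors have degree at most $n/2$ and total $I$-degree at least $w-\lambda$. In each product, at most one factor straddles the position $p$. Apply \eqref{eq:step} to that factor, and repeat until no factor straddles $p$. The degree of the straddling factor at least halves each time, so the total loss is at most $\lambda\sum_{k\ge0}2^{-k/2}\le4\lambda$. Hence
\[
I^wT_n\subseteq J^{w-4\lambda}+Q.
\]
So for each $w\in[1,n]$, at most $\dim Q$ basis vectors have $I$-degree $w$ and excess larger than $4\lambda$. This gives $\PP(D>4\lambda)\le n^3\epsilon$.
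\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}(b) and (c)]
Since probabilities are at most $1$, Proposition \ref{prop:cut} implies $\PP(D>\lambda)\le2\exp(-\lambda^2/(Cn\log^2n))$. Hence $\|D\|\le C\sqrt n\log n$. With $p=\lfloor n/2\rfloor$ we obtain
\[
\frac{\|\xi_n\|}{\sqrt n}\le\max\Big(\frac{\|\xi_p\|}{\sqrt p},\frac{\|\xi_{n-p}\|}{\sqrt{n-p}}\Big)+C\log n.
\]
As $\xi_1=0$, iterating gives $\|\xi_n\|\le C\sqrt n\log^2n$. This is (b).

For (c), let $p$ be arbitrary. Part (a) gives $\E D=O(\log n)$. Also $0\le D\le n$ and $\PP(D>C\sqrt n\log n)\le n^{-2}$. So $\E D^2=O(\sqrt n\log^2n)$, and the standard deviation satisfies $\sd(D)=O(n^{1/3})$.

Fix $b$, and divide $n\ge b$ into blocks of length $b$, allowing the last block a length in $[b,2b)$. Repeatedly bisect the list of blocks, coupling the two halves independently. This writes $\xi_n$ as a sum of independent block variables and a remainder $R_n$. A bisection in length $l$ raises the maximum of $\sd(R)/\sqrt{\text{length}}$ by $O(l^{-1/6})$. The lengths grow geometrically, so $\sd(R_n)=O(b^{-1/6}\sqrt n)$. It follows that
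\[
\limsup_{n\to\infty}\big|\sd(\xi_n)/\sqrt n-\sd(\xi_b)/\sqrt b\,\big|=O(b^{-1/6}),
\]
so $\sd(\xi_b)/\sqrt b$ converges. Now apply the classical central limit theorem to the blocks, and let $b\to\infty$.
\end{proof}

\section{Betti numbers of Hurwitz spaces}\label{sec:betti}
The bar-complex has dimension $2^{n-1}d^n$. In this section we remove the exponential factor $2^{n-1}$, with room to spare.

\begin{proposition}\label{prop:betti}
There is $s>1$ such that $\sum_rs^r\dim\Tor^\fA_{r,n}(\C,\C)\le n^Cd^n$ for all $n\ge2$.
\end{proposition}

Write $H_A(t)$ for the Hilbert series of $A$, put $P_A(s,t)=\sum\dim\Tor^A_{r,n}(\C,\C)s^rt^n$, and let $\preceq$ denote coefficientwise inequality.

\subsection{Factoring a Hopf algebra}
\begin{lemma}\label{lem:factor}
Let $A$ be a Hopf algebra and $N\ge1$. There are finitely many Hopf algebras $B_j$, each generated by a simple subquotient $M_j$ of some $A_{n_j}$ placed in degree $n_j\geq 1$, such that
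\[
H_A=\prod_jH_{B_j},\qquad P_A\preceq\prod_jP_{B_j}\qquad\text{modulo }t^{N+1}.
\]
If $A_1$ is simple, the factor with $n_j=1$ is the subalgebra generated by $A_1$.
\end{lemma}
\begin{proof}
First suppose that $A=\bigoplus A_{n,k}$ has a second Hopf algebra grading. Fix $\mu\in\mathbb Q$, and call $k-\mu n$ the \emph{height} of $A_{n,k}$. Let $A^{\ge\mu}$ consist of the $x$ such that all right tensor factors of $\Delta x$ have height $\ge0$. It is a subalgebra concentrated in heights $\ge0$, and $\Delta A^{\ge\mu}\subseteq A\otimes A^{\ge\mu}$ by coassociativity. The projection $\pi$ onto its height zero part $A^\mu$ is an algebra map.

Consider the algebra map $\delta=(1\otimes\pi)\Delta$ on $A^{\ge\mu}$. In a term of $(\Delta\otimes1)\Delta x$ whose last factor has height zero, the middle factor has height $\ge0$. So $\delta$ takes values in $A^{\ge\mu}\otimes A^\mu$. It is coassociative, so it makes $A^\mu$ a Hopf algebra and $A^{\ge\mu}$ a right Hopf module over $A^\mu$. The coinvariants form the subalgebra $A^{>\mu}$ of those $x$ whose right tensor factors of positive degree all have positive height.

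By the fundamental theorem of Hopf modules, multiplication $A^{>\mu}\otimes A^\mu\to A^{\ge\mu}$ is an isomorphism. Thus $A^{\ge\mu}$ is free over $A^{>\mu}$, and $\C\otimes_{A^{>\mu}}A^{\ge\mu}=A^\mu$. The change of rings spectral sequence for $\pi$ is therefore
\[
\Tor^{A^\mu}\big(\C,\Tor^{A^{>\mu}}(\C,\C)\big)\Rightarrow\Tor^{A^{\ge\mu}}(\C,\C).
\]
Filtering the coefficient module by degree gives $P_{A^{\ge\mu}}\preceq P_{A^\mu}P_{A^{>\mu}}$. Only finitely many slopes $k/n$ occur in degrees $1\le n\le N$. Going through them in increasing order, we obtain
\begin{equation}\label{eq:slopes}
H_A=\prod_\mu H_{A^\mu},\qquad P_A\preceq\prod_\mu P_{A^\mu}\qquad\text{modulo }t^{N+1}.
\end{equation}

For general $A$ we induct on $\sum_{n=1}^N\dim A_n$; if this is zero, the empty product works. Otherwise choose a simple subobject $M$ in the lowest nonzero positive degree $p$. It is primitive, so the powers of the ideal $AMA$ form a Hopf algebra filtration. The associated graded $A'$ is bigraded, with $H_A=H_{A'}$ and $P_A\preceq P_{A'}$. Apply \eqref{eq:slopes} to $A'$. The largest slope is $1/p$, and its factor is the subalgebra of $A$ generated by $M$. Every other factor is smaller than $A$ in degrees $\le N$, so the induction hypothesis applies to it.
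\end{proof}

\subsection{Counting Anick chains}
Let $B$ be a graded algebra minimally generated by letters of one degree. Order words by length and then lexicographically. A word is \emph{normal} if it is not a linear combination of smaller words in $B$. Anick's resolution \cite{Ani86} bounds $\Tor_r^B(\C,\C)$, degree by degree, by the number of \emph{$r$-chains}. These are the words $u_1\cdots u_r$ such that
\begin{itemize}
\item $u_1$ is a letter, and each $u_i$ is nonempty and normal;
\item each $u_iu_{i+1}$ is not normal, but all its proper prefixes are normal.
\end{itemize}
Reading from the left, we see that a word has at most one such decomposition. Also, $r$ is at most the length of the word.

\begin{proof}[Proof of Proposition \ref{prop:betti}]
Apply Lemma \ref{lem:factor} to $\fA$ with $N=\sum_{k\le n}kd^k$, and keep only the factors with $n_j\le n$. Put $y_j=t^{n_j}\dim M_j$. At most $d^k$ factors have $n_j=k$, so the polynomial $\prod(1+y_j)$ has degree at most $N$. Therefore
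\begin{equation}\label{eq:prod}
\prod_j(1+y_j)\preceq H_\fA=(1-dt)^{-1}.
\end{equation}
Fix $s>1$ with $s|\Gamma|<|\Gamma|+1$ and $s^4(d^4-1)<d^4$, and let $0<t<1/d$.

Suppose that $\dim M_j<d^{n_j}$. Since also $\dim M_j\le|\Gamma|$, we have $y_j\le|\Gamma|/(|\Gamma|+1)$. Bounding the chains by all words gives
\[
P_{B_j}(s,t)\le(1-sy_j)^{-1}\le(1+y_j)^C.
\]

Otherwise $V^{\otimes n_j}$ is simple. For $k\ge2$ the vectors $x_g^{\otimes k}$ span a proper subobject of $V^{\otimes k}$. So $n_j=1$ and $B_j=\fB$, and there is at most one such factor. In $\fB$ no square of a letter is normal. Moreover $\fB_2\ne0$, because the braiding is not $-\mathrm{id}$, so there is a normal word $xy$ of length two.

No chain contains $xxyy$. Indeed, the decomposition would have to cut both $xx$ and $yy$. The prefix condition forces the second $x$ to be a whole factor $u_i$. Then $u_{i+1}=y$, which is impossible because $xy$ is normal. At most $d^3(d^4-1)^{\lfloor k/4\rfloor}$ words of length $k$ avoid $xxyy$, so $P_\fB(s,t)\le C$.

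Together with \eqref{eq:prod}, these bounds give $\sum_rs^r\dim\Tor^\fA_{r,n}\le Ct^{-n}(1-dt)^{-C}$. Take $dt=1-1/n$.
\end{proof}

\section{Consequences for cohomology}
\subsection{Concentration of weight in cohomology}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The series converges by Lemma \ref{lem:euler}, and $\kappa=\lim\E\xi_n/n\le1$. The sequence $\E\xi_n$ is superadditive, and $\E\xi_2\ge1/d$ because $x_g^2=0$ in $\fB$. Hence $\kappa\ge1/(2d)$.

By (P3) and Proposition \ref{prop:betti}, the classes with $n-i>R$ have total dimension at most $n^Cs^{-R}d^n$. Since $h_n\ge d^n/(Cn^2)$, this proves \eqref{eq:main2}.

For \eqref{eq:main1} we may assume $\lambda\le n$. Put $R=\lambda^2/(C_1n\log^5n)$, where $C_1$ is large compared with the earlier constants. The classes with $r=n-i>R$ are controlled by \eqref{eq:main2}. For $r\le R$, the filtered bar-complex gives
\begin{equation}\label{eq:bar}
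h_n(n-r,w)\le d^n\sum_{\substack{n_1+\dots+n_r=n\\n_i\ge1}}\PP(\xi_{n_1}+\dots+\xi_{n_r}=w),
\end{equation}
where the $\xi_{n_i}$ are independent. By Theorem \ref{thm:alg}(a), each sum has mean $\kappa n+O(R\log n)$, which is within $\lambda/2$ of $\kappa n$. By Theorem \ref{thm:alg}(b), its squared seminorm is at most $Cn\log^4n$. There are at most $n^R$ compositions of $n$ with at most $R$ parts. Therefore
\[
\sum_{r\le R}\ \sum_{|w-\kappa n|>\lambda}h_n(n-r,w)\le2d^n\exp\Big(R\log n-\frac{\lambda^2}{8Cn\log^4n}\Big)\le2d^n\exp\Big(-\frac{\lambda^2}{16Cn\log^4n}\Big).
\]
Dividing by $h_n$ proves \eqref{eq:main1}. The final assertion follows because the weight of a class is $2n-i-w$.
\end{proof}

\subsubsection{Example}
Take the transpositions in $S_3$. Counting orbits gives
\[
\begin{array}{c|ccccccccc}
k&2&3&4&5&6&7&8&9&10\\\hline
a_k&5&6&17&30&85&186&525&1230&3653\\
b_k&0&9&10&27&62&159&460&1107&3240\\
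\chi_k&5&-3&7&3&23&27&65&123&413
\end{array}
\]
There are two independent checks. Theorem \ref{thm:alg}(a) gives total weights $5,27,124,504$ for $\fA_2,\dots,\fA_5$, matching the computations in \cite[Figure 3, Section 5.2]{Ma26a}. Also, by Lemma \ref{lem:euler} and the Wang sequence, dividing the Poincar\'e polynomial of $X_k$ by $1+t$ and setting $t=-1$ gives $(-1)^k\chi_k$. The Betti numbers in \cite[Figure 1]{Ma26b} reproduce the whole last row in this way.

Here $o_k=5\cdot3^{k-2}$ for even $k$, and $o_k=(3^k+3)/2$ for odd $k$. In the proof of Lemma \ref{lem:trace} there are only three choices of $g_\infty$. Hence, with $\varphi$ Euler's function,
\[
\Big|\chi_k-\frac{o_k}{k(k-1)}\Big|\le\epsilon_k+\epsilon_{k-1},\qquad\epsilon_k=\frac3k\sum_{a\mid k,\ a>1}\varphi(a)3^{k/a}.
\]
Using the table for $k\le10$ and this estimate for $k>10$ gives $0.661<\kappa<0.665$.

\subsection{Finite Nichols algebras}
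\begin{proof}[Proof of Theorem \ref{thm:all}]
(a) Since $\fB_{m+1}=0$, we have $T_{m+1}\subseteq I^1$. As in \cite[Lemma 7.1]{Ma26a}, concatenation shows that each weight $w$ of $\fA_p$ satisfies $p\le(m+1)w+m$. Adding this over the $n-i$ factors in \eqref{eq:bar} gives $n\le(m+1)w+m(n-i)$, which is the claim.

(b) Write $\Gr^W\fA\cong\fC\otimes\fB$ as in \cite[Section 7.2]{Ma26a}. It is shown there that if every weight of $\fC_p$ is at least $\delta p$ for all $p$, then $w\ge\frac32\delta(i-n/3)$. The value used there is $\delta=1/5$. We show that $\delta=1/4$ works.

The quotient $B=T/I^1$ has Hilbert series $1+3t+4t^2+3t^3+t^4$. Let $K\subseteq T$ be the subalgebra of right $B$-coinvariants. As for any surjection of connected graded Hopf algebras, $T\cong K\otimes B$ as a left $K$-module. The algebra $\Gr_IK$ lies in the coinvariants of $\Gr_IT$, and equals them by counting dimensions. So it has the same bigraded dimensions as $\fC$. Moreover
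\[
\Tor_1^K(\C,\C)=\Tor_1^T(B,\C)\subseteq B\otimes V^*,
\]
so $K$ is generated in degrees at most $5$.

By \cite[Figure 3, Section 5.2]{Ma26a}, the weight one part of $\fA$ has dimensions $5,21,42,51$ in degrees $2,3,4,5$. Dividing by $H_B$, we find that the weight one part of $\fC$ has dimensions $5,6,4,0$ in these degrees. Thus $K_{>0}\subseteq I^1$ and $K_5\subseteq I^2$. Every generator of $K$ of degree $p$ lies in $I^{p/4}$, and hence $K_p\subseteq I^{p/4}$ for all $p$.
\end{proof}

\begin{thebibliography}{DKKT97}
\bibitem[Ani86]{Ani86} D. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986).
\bibitem[BB93]{BB93} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).
\bibitem[BF26]{BF26} P. Belkale and N. Fakhruddin, \emph{Weights of KZ motives and quantum groups}, arXiv:2610.26774.
\bibitem[DKKT97]{DKKT97} G. Duchamp, A. Klyachko, D. Krob and J.-Y. Thibon, \emph{Noncommutative symmetric functions III}, Discrete Math. Theor. Comput. Sci. 1 (1997).
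\bibitem[ETW17]{ETW17} J. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.
\bibitem[EVW16]{EVW16} J. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).
\bibitem[GH07]{GH07} M. Gra\~na and I. Heckenberger, \emph{On a factorization of graded Hopf algebras using Lyndon words}, J. Algebra 314 (2007).
\bibitem[HS20]{HS20} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Amer. Math. Soc., 2020.
\bibitem[KS20]{KS20} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020).
\bibitem[LL25]{LL25} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.
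\bibitem[Ma26a]{Ma26a} Z. Y. Ma, \emph{Weight filtration of Hurwitz spaces and quantum shuffle algebras}, arXiv:2601.03871.
\bibitem[Ma26b]{Ma26b} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\mathbb F_q[t]$}, arXiv:2611.23721.
\bibitem[Neg]{Neg22} A. Negu\c t, \emph{Shuffle algebras for quivers and $R$-matrices}, J. Inst. Math. Jussieu 22 (2023).
\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem[Ver18]{Ver18} R. Vershynin, \emph{High-dimensional probability}, Cambridge Univ. Press, 2018.
\bibitem[Zag92]{Zag92} D. Zagier, \emph{Realizability of a model in infinite statistics}, Comm. Math. Phys. 147 (1992).
\end{thebibliography}
\end{document}
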